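\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[top=25mm, bottom=30mm, left=30mm, right=30mm]{geometry}
\newtheorem{Def}{\bf Definition}[subsection]
\newtheorem{Lem}[Def]{\bf Lemma}
\newtheorem{Cor}[Def]{\bf Corollary}
\newtheorem{Pro}[Def]{\bf Proposition}
\newtheorem{Rem}[Def]{\bf Remark}
\newtheorem{ThmA}{\bf Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\newcommand{\ovt}{\mathbin{\bar{\otimes}}}
\newcommand{\otm}{\otimes_{\rm min}}
\newcommand{\op}{{\rm op}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Cao}{\mathcal{C}_{\rm (AO)}}
\title{\bf A short proof of prime factorization\\ for free quantum group factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Isono's unique factorization theorem for tensor products of free quantum group factors, including its statements on subalgebras and on continuous cores.
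Condition (AO) is used only through one observation on states which annihilate compact operators.
The bound on the number of components then follows by an induction on central vectors.
The components are matched by splitting the standard form along type I factors, and the statement on cores is read off from this splitting.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A diffuse factor is \textit{prime} when each of its decompositions as a tensor product of two factors has a type I component.
For free group factors, primeness is due to Popa \cite{Po83} in the case of uncountably many generators and to Ge \cite{Ge98} in the case of finitely many.
Ozawa \cite{Oz04} found a $C^*$-algebraic reason for it, namely condition (AO).
Combining this condition with Popa's intertwining techniques, Ozawa and Popa \cite{OP04} showed that a tensor product of factors of non-amenable ICC hyperbolic groups remembers the number of its components, and remembers each component up to amplification.

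The first theorem of this kind for type III factors is the main result of Isono \cite[Theorem A]{Is17}.
It concerns a class $\mathcal{C}$ of discrete quantum groups, which contains the duals of the free orthogonal and free unitary quantum groups whose von Neumann algebras are non-amenable.
The class $\mathcal{C}$ is recalled in Subsection \ref{class}, and the continuous cores $C_\phi(N)$ and the symbol $\preceq$ in Subsection \ref{cores}.

\begin{ThmA}[Isono]\label{A}
Let $\hat{\mathbb{G}}_1,\ldots,\hat{\mathbb{G}}_m$ belong to $\mathcal{C}$, and put $M_i:=L^\infty(\mathbb{G}_i)$ and $M:=M_1\ovt\cdots\ovt M_m$.
Let $N_1,\ldots,N_n$ be non-amenable von Neumann algebras, each having an almost periodic state.
If $N:=N_1\ovt\cdots\ovt N_n$ is a subalgebra of $M$ with a faithful normal conditional expectation, then $n\leq m$.

Suppose in addition that $n=m$, that $N=M$, and that:
\begin{itemize}
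\item every $M_i$ is a $\rm II_1$ or $\rm III_1$ factor whose Haar state $h_i$ is $\mathrm{Sd}(M_i)$-almost periodic;
\item every $N_j$ is either a $\rm II_1$ factor with trace $\phi_j$, or a $\rm III_1$ factor with an almost periodic state $\phi_j$ satisfying $(N_j)_{\phi_j}'\cap N_j=\mathbb{C}$.
\end{itemize}
Put $h:=\otimes_i h_i$ and $\phi:=\otimes_j\phi_j$, and identify $C_\phi(N)$ with $C_h(M)$ canonically.
Then exactly one $\sigma\in\mathfrak{S}_n$ satisfies
\[
pC_{\phi_j}(N_j)p\preceq_{C_h(M)}C_{h_{\sigma(j)}}(M_{\sigma(j)})\qquad(j=1,\ldots,n)
\]
for all non-zero projections $p\in L\R\subset C_\phi(N)$ of finite trace.
Moreover $N_j$ is isomorphic to $M_{\sigma(j)}$ if it is of type $\rm III_1$, and stably isomorphic to $M_{\sigma(j)}$ if it is of type $\rm II_1$.
\end{ThmA}

The proof in \cite{Is17} establishes condition (AO) for continuous cores, locates subalgebras there by semifinite intertwining and approximate containment, and then descends to $M$.
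Houdayer and Isono \cite{HI17} obtained unique factorization for a larger class $\Cao$ without passing to cores.
For this they proved an intertwining theorem with type III targets, based on operator valued weights.
Their assumption of large centralizers was removed by Ando, Haagerup, Houdayer and Marrakchi \cite[Application 4]{AHHM20} by means of bicentralizers.
Ding and Peterson \cite{DP23} carried the method of \cite{HI17} over to biexact factors, and Isono \cite[Corollary 6.7]{Is25} treated type III subfactors through the weak relative Dixmier property.
All these arguments locate subalgebras by an intertwining theorem and then convert the intertwiners into conjugacies.

In this paper we prove Theorem \ref{A} without these two steps.
The inequality $n\leq m$ comes from a short induction on central vectors in explicit bimodules.
The rest comes from the following theorem, whose proof uses only compact operators and type I factors.
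Here $N_j^{\op}$ denotes the right action of $N_j$ on $L^2(M)$.

\begin{ThmA}\label{B}
Let $M_1,\ldots,M_n$ be non-amenable factors in $\Cao$, and let $N_1,\ldots,N_n$ be arbitrary non-amenable factors with
$M:=M_1\ovt\cdots\ovt M_n=N_1\ovt\cdots\ovt N_n$.
Then there are $\sigma\in\mathfrak{S}_n$ and a decomposition of Hilbert spaces
\[
L^2(M)=\mathcal{E}_1\otimes\cdots\otimes\mathcal{E}_n
\]
such that, for each $j$, the factors $M_{\sigma(j)}$ and $N_j^{\op}$ act only on $\mathcal{E}_j$ and are commutants of each other there.
\end{ThmA}

Theorem \ref{B} is a spatial form of a statement contained in \cite{AHHM20}, so the contribution of this paper lies in the proofs.
We need no bicentralizers, ultraproducts or operator valued weights, and no condition (AO) for cores.
Popa's criterion appears only at the end, in its original tracial form, to translate the symbol $\preceq$.
The other results we quote are classical and are stated in Section \ref{prelim}.

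Several ideas are borrowed.
Proposition \ref{AO} is the tensor product form of condition (AO) from \cite[Lemma 10]{OP04} (see also \cite{Is17,HI17}), rewritten for states.
Proposition \ref{count} follows Ozawa and Popa in averaging over unitaries and removing one component at a time, but it keeps a vector where they keep an embedding.
Corollary \ref{compacts} is well known; see \cite{Co76} and \cite[Subsection 2.1]{Is17}.
The bimodule in Lemma \ref{typeI} is $L^2(M)\otimes_{N_j}L^2(M)$, and its weak containment in $L^2(M)$ was used to study tensor factors by Isono and Marrakchi \cite{IM22}, following \cite{BMO20}.
Intermediate type I factors are familiar from split inclusions \cite{DL84}.
Finally, Lemma \ref{eigen} is a variant of Connes's uniqueness theorem for almost periodic weights on full factors \cite{Co74}, and the link between conjugacy of states and intertwining in cores is made explicit in \cite{HSV19}.

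\bigskip

As in \cite{Is17}, the given von Neumann algebras have separable predual, and almost periodic states are faithful and normal.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Preliminaries}\label{prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{\bf Tensor products and amenability}

On a bimodule we write $y^{\op}\xi=\xi y$ for the right action.
Thus $M^{\op}=M'$ on the standard form $L^2(M)$.
The algebraic tensor product is denoted by $\odot$, and \textit{min-continuous} means continuous for the minimal $C^*$-norm.
We use the following facts.

\begin{itemize}
\item[(F1)] Let $\xi\in L^2(P)$ be a cyclic unit vector. If the state $x\otimes y^{\op}\mapsto\langle x\xi y,\xi\rangle$ on $P\odot P^{\op}$ is min-continuous, then $P$ is amenable \cite{EL77}.

\item[(F2)] Let $A\subset P$ and $B\subset Q$ be $\sigma$-weakly dense $C^*$-subalgebras of von Neumann algebras, with $A$ isomorphic to a subalgebra of a nuclear $C^*$-algebra. A separately normal state on $P\odot Q$ which is min-continuous on $A\odot B$ is min-continuous on $P\odot Q$. This is the usual consequence of property C for $A$; see \cite{AB80} and \cite[Sections 9.2 and 9.3]{BO08}.

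\item[(F3)] If $P$ is a factor on a Hilbert space, then $ab\mapsto a\otimes b$ extends to a $*$-homomorphism $C^*(P,P')\to P\otm P'$. Indeed, multiplication is injective on $P\odot P'$, and the minimal norm is the smallest $C^*$-norm \cite[Section IV.4]{Ta79}.

\item[(F4)] Let $F$ be a type I factor on a Hilbert space. If $P\subset F$ and $Q\subset F'$, then $P\vee Q\simeq P\ovt Q$ canonically. Every von Neumann algebra $T\supset F$ equals $F\vee(F'\cap T)$. A tensor product is a type I factor if and only if all its components are \cite[Chapter V]{Ta79}.
\end{itemize}

A state $\phi$ on $N$ is \textit{almost periodic} if its modular operator $\Delta_\phi$ is diagonalizable.
Its \textit{centralizer} $N_\phi$ is the fixed point algebra of the modular action $\sigma^\phi$.
The next lemma is standard.

\begin{Lem}\label{centralizer}
If $N$ is non-amenable and $\phi$ is almost periodic, then $N_\phi$ is non-amenable.
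If $N$ is moreover a factor, then $N_\phi$ has no amenable direct summand.
\end{Lem}
\begin{proof}
Let $\Lambda$ be the discrete group generated by the eigenvalues of $\Delta_\phi$, and let $G$ be its compact dual.
The modular action extends to an action of $G$ with fixed point algebra $N_\phi$.
The minimal projections $e_\chi$ of $LG\subset N\rtimes G$ have sum $1$ and satisfy $e_\chi(N\rtimes G)e_\chi=N_\phi e_\chi$.
If $N_\phi$ were amenable, all these corners would be amenable, and hence so would $N\rtimes G$.
Then $(N\rtimes G)\rtimes\Lambda\simeq N\ovt\B(L^2(G))$ would be amenable, a contradiction.
For the second assertion, apply the first to $zNz$, where $z$ is any non-zero central projection of $N_\phi$.
\end{proof}

\subsection{\bf Quantum groups and the strong condition (AO)}\label{class}

We adopt the terminology of \cite{HI17}.

\begin{Def}\upshape
A von Neumann algebra $P$ satisfies the \textit{strong condition} (AO) if there are a $\sigma$-weakly dense unital $C^*$-subalgebra $A\subset P$ and a nuclear $C^*$-algebra $\mathcal{N}\subset\B(L^2(P))$ containing $A$ such that $[\mathcal{N},A^{\op}]\subset\K(L^2(P))$.
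The class $\Cao$ consists of the subalgebras of such algebras which admit a faithful normal conditional expectation.
\end{Def}

Let $\hat{\mathbb{G}}\in\mathcal{C}$.
The definition of $\mathcal{C}$ \cite[Definition 2.2.1]{Is17} requires that $L^\infty(\mathbb{G})$ be non-amenable and that $\hat{\mathbb{G}}$ be a quantum subgroup of some $\hat{\mathbb{H}}$ with the following property: a nuclear $C^*$-algebra on $L^2(\mathbb{H})$ contains $C_{\rm red}(\mathbb{H})$ and commutes with $C_{\rm red}(\mathbb{H})^{\op}$ modulo compact operators.
It imposes further conditions on this nuclear algebra, which we never use.
The inclusion $L^\infty(\mathbb{G})\subset L^\infty(\mathbb{H})$ has a conditional expectation preserving the Haar state.
Therefore $L^\infty(\mathbb{G})$ belongs to $\Cao$.

\subsection{\bf Continuous cores and Popa's criterion}\label{cores}

The facts on crossed products in this subsection can be found in \cite[Chapters X and XII]{Ta03}.
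Let $h$ be a faithful normal state on $M$ and put $H:=L^2(M)$.
The \textit{continuous core} $C:=C_h(M)=M\rtimes_{\sigma^h}\R$ has a canonical semifinite trace $\Tr$.
It acts standardly on $L^2(C)=H\otimes L^2(\R)$, where it is generated by the left translations $1\otimes\lambda_t$ and the operators
\[
(\pi_h(x)\zeta)(s)=\sigma^h_{-s}(x)\zeta(s)\qquad(x\in M).
\]
The modular conjugation $\tilde{J}$ of $C$ satisfies $\tilde{J}\pi_h(x)\tilde{J}=JxJ\otimes1$ and $\tilde{J}(1\otimes\lambda_t)\tilde{J}=\Delta_h^{it}\otimes\rho_t$.
Here $J$ is the modular conjugation of $M$ and $\rho_t=\lambda_{-t}$.

Let $\phi$ be another faithful normal state, and let $u_t:=[D\phi:Dh]_t$.
The canonical isomorphism $C_\phi(M)\simeq C$ is the identity on $M$ and sends the translation by $t$ to $\lambda_t^\phi:=\pi_h(u_t)(1\otimes\lambda_t)$.
Hence $\tilde{J}\lambda^\phi_t\tilde{J}=U_t\otimes\rho_t$, where the unitary group $U_t:=Ju_tJ\Delta_h^{it}$ satisfies
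\begin{equation}\label{U}
U_txU_t^*=\sigma_t^h(x),\qquad U_ty^{\op}U_t^*=\sigma_t^\phi(y)^{\op}\qquad(x,y\in M).
\end{equation}

We also need the commutation theorem for crossed products.
\begin{itemize}
\item[(F5)] If an action of $\R$ on $P\subset\B(\mathcal{E})$ is implemented by a unitary group $(U_t)$ on $\mathcal{E}$, then the commutant of $P\rtimes\R$ on $\mathcal{E}\otimes L^2(\R)$ is generated by $P'\otimes1$ and the operators $U_t\otimes\rho_t$.
\end{itemize}

Let $p\in C$ be a projection of finite trace, and let $A\subset pCp$ and $B\subset C$ be von Neumann subalgebras with $\Tr|_B$ semifinite.
One writes $A\preceq_CB$ if there are non-zero projections $e\in A$ and $f\in B$ with $\Tr(f)<\infty$, a unital normal $*$-homomorphism $\theta\colon eAe\to fBf$, and a non-zero partial isometry $v\in eCf$ such that $xv=v\theta(x)$ for $x\in eAe$.
Popa's theorem (\cite[Theorem 2.1]{Po06}, \cite[Theorem F.12]{BO08}), applied in the tracial algebras $(p\vee q)C(p\vee q)$, gives the following.
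\begin{itemize}
\item[(F6)] We have $A\preceq_CB$ if and only if, for some projection $q\in B$ of finite trace, there is a non-zero $qBq$-$A$-subbimodule $\mathcal{L}\subset qL^2(C)p$ on which the commutant of $qBq$ is a finite von Neumann algebra.
\end{itemize}
The usual formulation asks for $\dim_{qBq}\mathcal{L}<\infty$.
This implies finiteness of the commutant, and conversely it can be arranged by cutting $\mathcal{L}$ with a central projection of $qBq$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Prime factorization through bimodules}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove both theorems.
We first express condition (AO) in terms of states.
We apply it to one state in order to count components, and to another in order to split $L^2(M)$.
Continuous cores enter only after that.

Throughout, $M_1,\ldots,M_m$ belong to $\Cao$, and
\[
M:=M_1\ovt\cdots\ovt M_m,\qquad H_i:=L^2(M_i),\qquad H:=L^2(M).
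\]

\subsection{\bf Condition (AO) for states}

For $X\subset\{1,\ldots,m\}$, define an $M$-bimodule by
\[
\mathcal{H}_X:=\mathcal{H}^1\otimes\cdots\otimes\mathcal{H}^m,\qquad
\mathcal{H}^i:=\begin{cases}H_i&(i\in X),\\ H_i\otimes H_i&(i\notin X).\end{cases}
\]
On $H_i\otimes H_i$, the left action of $M_i$ uses the first copy and the right action uses the second.
Note that $\mathcal{H}_{\{1,\ldots,m\}}=H$.
For $i\in X$, let $\K_i\subset\B(\mathcal{H}_X)$ be the copy of $\K(H_i)$ acting on $\mathcal{H}^i$.

\begin{Pro}\label{AO}
Let $\omega$ be a state on $\B(\mathcal{H}_X)$ which is normal on $M$ and on $M^{\op}$, and which vanishes on $\K_i$ for every $i\in X$.
Then the state $x\otimes y^{\op}\mapsto\omega(xy^{\op})$ on $M\odot M^{\op}$ is min-continuous.
\end{Pro}
\begin{proof}
Suppose first that each $M_i$ satisfies the strong condition (AO), with $C^*$-algebras $A_i\subset\mathcal{N}_i$.
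Let $\mathcal{N}_i$ act on $\mathcal{H}^i$, on the first copy of $H_i$ if $i\notin X$.
Let $A\subset\mathcal{N}\subset\mathcal{B}$ be the minimal tensor products of the algebras $A_i\subset\mathcal{N}_i\subset\B(\mathcal{H}^i)$.

For $i\in X$, the closed linear span of $\K_i\mathcal{B}$ is an ideal of $\mathcal{B}$, and $\omega$ vanishes on it by the Cauchy--Schwarz inequality.
So the GNS representation of $\omega|_{\mathcal{B}}$ annihilates $\K_i$.
The commutators $[\mathcal{N}_i,A_k^{\op}]$ lie in $\K_i$ if $i=k\in X$, and are zero otherwise.
Hence $\mathcal{N}$ and $A^{\op}$ commute in this representation.
Since $\mathcal{N}$ is nuclear, our state is min-continuous on $A\odot A^{\op}$.
It is separately normal on $M\odot M^{\op}$, again by the Cauchy--Schwarz inequality, and (F2) applies.

In general, choose inclusions $M_i\subset\tilde{M}_i$ with expectation such that each $\tilde{M}_i$ satisfies the strong condition (AO).
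They give an expectation $E\colon\tilde{M}\to M$ between the tensor products and an $M$-bimodular isometry $V\colon\mathcal{H}_X\to\tilde{\mathcal{H}}_X$, with
\[
V^*xV=E(x),\qquad V^*x^{\op}V=E(x)^{\op},\qquad V^*\tilde{\K}_iV\subset\K_i\qquad(x\in\tilde{M},\ i\in X).
\]
Apply the first case to $\omega(V^*\,\cdot\,V)$ and restrict to $M\odot M^{\op}$.
\end{proof}

\begin{Cor}\label{compacts}
If $M_i$ is a non-amenable factor, then $\K(H_i)\subset C^*(M_i,M_i^{\op})$.
\end{Cor}
\begin{proof}
The algebra $C^*(M_i,M_i^{\op})$ is irreducible, so it either contains $\K(H_i)$ or meets it trivially.
In the second case, the state of a cyclic unit vector on $C^*(M_i,M_i^{\op})$ extends to a state on $\B(H_i)$ vanishing on $\K(H_i)$.
Then $M_i$ is amenable, by Proposition \ref{AO} for $m=1$ and (F1).
\end{proof}

\subsection{\bf Central vectors and the number of components}

A vector $\xi$ in a bimodule is \textit{$P$-central} if $x\xi=\xi x$ for all $x\in P$.

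\begin{Pro}\label{count}
Let $z\in M$ be a projection, and let $P_1,\ldots,P_n\subset zMz$ be mutually commuting von Neumann subalgebras with unit $z$, none of which has an amenable direct summand.
If $z\mathcal{H}_Xz$ contains a unit vector $\xi$ which is $P_j$-central for every $j$, then $n\leq|X|$.
\end{Pro}
\begin{proof}
We use induction on $n$, for all $X$ at once.
The case $n=0$ is trivial, so let $n\geq1$.
Let $G$ be the subgroup of $\mathcal{U}(zMz)$ generated by the unitaries of $P_1,\ldots,P_{n-1}$.
It acts unitarily on
\[
\mathcal{F}:=\bigoplus_{i\in X}z\mathcal{H}_{X\setminus\{i\}}z
\]
by $\eta\mapsto u\eta u^*$.
If some summand contains a non-zero invariant vector, the induction hypothesis gives $n-1\leq|X|-1$, and we are done.

Suppose that there is no such vector.
By the mean ergodic theorem, there is a net $(\mu_\alpha)$ of finitely supported probability measures on $G$ such that $\sum_u\mu_\alpha(u)\,u\eta u^*\to0$ for every $\eta\in\mathcal{F}$.
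Passing to a subnet, define a state on $\B(\mathcal{H}_X)$ by
\[
\omega(T):=\lim_\alpha\sum_{u\in G}\mu_\alpha(u)\langle Tu\xi,u\xi\rangle.
\]
Since $u\xi=\xi u$ for $u\in G$, the state $\omega$ agrees with the vector state of $\xi$ on $M$ and on $M^{\op}$.
In particular it is normal on both.

Next we show that $\omega(\K_i)=0$ for $i\in X$.
For $a,b\in H_i$, define $V_a,W_b\colon\mathcal{H}_X\to\mathcal{H}_{X\setminus\{i\}}$ as the maps $c\mapsto c\otimes a$ and $c\mapsto b\otimes c$ on the $i$-th component, tensored with the identity on the others.
Then $V_a$ is left $M$-modular, $W_b$ is right $M$-modular, and $W_b^*V_a\in\K_i$ is the rank one operator $c\mapsto\langle c,b\rangle a$ on $H_i$.
For $u\in G$ we have
\[
\langle W_b^*V_au\xi,u\xi\rangle=\langle V_a(u\xi),W_b(\xi u)\rangle=\langle u\eta u^*,W_b\xi\rangle,\qquad\text{where }\eta:=z(V_a\xi)z\in\mathcal{F}.
\]
Averaging over $\mu_\alpha$ gives $\omega(W_b^*V_a)=0$.
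Thus $\omega(\K_i)=0$.

By Proposition \ref{AO}, $\omega$ is min-continuous on $M\odot M^{\op}$.
As $G$ commutes with $P_n$, we have
\[
\omega(xy^{\op})=\langle x\xi y,\xi\rangle=\tau(xy)\qquad(x,y\in P_n),
\]
where $\tau(x):=\langle x\xi,\xi\rangle$ is a normal tracial state on $P_n$.
By (F1), the direct summand of $P_n$ which supports $\tau$ is amenable.
This is a contradiction.
\end{proof}

\begin{Cor}\label{bound}
Let $N_1,\ldots,N_n$ be non-amenable von Neumann algebras with almost periodic states $\phi_1,\ldots,\phi_n$.
If $N_1\ovt\cdots\ovt N_n\subset M$ with a faithful normal conditional expectation $E$, then $n\leq m$.
\end{Cor}
\begin{proof}
Put $\psi:=(\phi_1\otimes\cdots\otimes\phi_n)\circ E$ and $Q_j:=(N_j)_{\phi_j}\subset M_\psi$.
By Lemma \ref{centralizer}, there are non-zero central projections $z_j\in Q_j$ such that $Q_jz_j$ has no amenable direct summand.
Put $z:=z_1\otimes\cdots\otimes z_n$ and $P_j:=Q_jz\simeq Q_jz_j$.
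The canonical vector $\xi_\psi\in H$ is $M_\psi$-central, so $z\xi_\psi$ is a non-zero vector of $zHz$ which is $P_j$-central for every $j$.
Apply Proposition \ref{count} with $X=\{1,\ldots,m\}$.
\end{proof}

\subsection{\bf Type I factors and proof of Theorem \ref{B}}

In this subsection and the next we are in the setting of Theorem \ref{B}, so $m=n$.
Put $N_j^c:=\ovt_{k\neq j}N_k$, $L_j:=L^2(N_j)$ and $L_j^c:=L^2(N_j^c)$, so that $H=L_j\otimes L_j^c$.
On
\[
H\otimes L_j^c=L_j\otimes L_j^c\otimes L_j^c,
\]
let $M$ act on the first and second components, and let $M^{\op}$ act on the first and third.
These normal representations commute, and we denote both by $\pi_j$.
Thus
\begin{equation}\label{pi}
\pi_j(x)=x\otimes1\quad(x\in M),\qquad \pi_j(M^{\op})\subset N_j^{\op}\ovt\B(L_j^c)\subset\B(H)\ovt\B(L_j^c).
\end{equation}
Together they generate $\B(L_j)\ovt N_j^c\ovt(N_j^c)^{\op}$, which is a factor.

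\begin{Lem}\label{typeI}
For each $j$ there is an index $i$ such that $\pi_j(M_i)\vee\pi_j(M_i^{\op})$ is a type $\rm I$ factor.
\end{Lem}
\begin{proof}
Choose cyclic and separating unit vectors $\xi\in L_j$ and $\eta\in L_j^c$.
By (F3) and the Hahn--Banach theorem, there is a state $\omega_0$ on $\B(L_j^c)$ with
\[
\omega_0(ab^{\op})=\langle a\eta,\eta\rangle\langle b^{\op}\eta,\eta\rangle\qquad(a,b\in N_j^c).
\]
Define $V\colon L_j^c\to H$ by $V\zeta=\xi\otimes\zeta$, and put $\omega:=\omega_0(V^*\,\cdot\,V)$.
Since $V^*MV\subset N_j^c$ and $V^*M^{\op}V\subset(N_j^c)^{\op}$, the state $\omega$ is normal on $M$ and on $M^{\op}$.
For $\Omega:=\xi\otimes\eta\otimes\eta$, the equality
\[
\omega(xy^{\op})=\langle\pi_j(x)\pi_j(y^{\op})\Omega,\Omega\rangle
\]
holds when $x,y\in N_j\ovt N_j^c$ are elementary tensors.
By separate normality it holds for all $x,y\in M$.
The vector $\Omega$ is cyclic, so $\pi_j$ extends to a representation of $C^*(M,M^{\op})$, namely the GNS representation of $\omega$.
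By Corollary \ref{compacts}, its domain contains every $\K_i$.

Suppose that $\pi_j(\K_i)=0$ for all $i$.
Then $\omega(\K_i)=0$ for all $i$, and Proposition \ref{AO} shows that $\omega$ is min-continuous on $N_j\odot N_j^{\op}$.
There it is the vector state of $\xi$, so $N_j$ is amenable by (F1), contrary to our assumption.

So $\pi_j(\K_i)\neq0$ for some $i$.
The algebra $\K_i$ is an ideal of $C^*(M_i,M_i^{\op})$, and it commutes with $M_k$ and $M_k^{\op}$ for $k\neq i$.
Hence the support projection of $\pi_j(\K_i)$ is central in the factor $\pi_j(M)\vee\pi_j(M^{\op})$, and so equals $1$.
It follows that $\pi_j(M_i)\vee\pi_j(M_i^{\op})=\pi_j(\K_i)''$, which is a type I factor.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{B}]
Let $\sigma(j)$ be an index given by Lemma \ref{typeI}.
We regard all operators as acting on
\[
\tilde{H}:=H\otimes L_1^c\otimes\cdots\otimes L_n^c,
\]
and put $P_j:=N_j^{\op}\ovt\B(L_j^c)$.
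The factors $M_1,\ldots,M_n,P_1,\ldots,P_n$ commute mutually, and the commutant of $M$ on $\tilde{H}$ is $P_1\ovt\cdots\ovt P_n$.
In particular,
\begin{equation}\label{Pj}
M'\cap\bigcap_{k\neq j}P_k'=P_j.
\end{equation}
By (\ref{pi}) and Lemma \ref{typeI}, $A_j:=\pi_j(M_{\sigma(j)}^{\op})$ is contained in $P_j$, and $F_j:=M_{\sigma(j)}\vee A_j$ is a type I factor.

We first check that $\sigma$ is injective.
Suppose that $\sigma(j)=\sigma(k)=i$ with $j\neq k$.
Then $M_i\subset F_j$ and $A_k\subset P_k\subset F_j'$.
By (F4), the type I factor $F_k=M_i\vee A_k$ is isomorphic to $M_i\ovt A_k$.
So $M_i$ is of type I, which contradicts its non-amenability.

Thus $\sigma\in\mathfrak{S}_n$, and the algebras $T_j:=M_{\sigma(j)}\vee P_j$ commute mutually and generate $\B(\tilde{H})$.
Since $F_j\subset T_j$, we have $T_j=F_j\vee R_j$ with $R_j:=F_j'\cap T_j$.
The algebra $R_j$ commutes with $M_{\sigma(j)}$ and with every $T_k$ for $k\neq j$, so $R_j\subset P_j$ by (\ref{Pj}).
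Hence $R_1,\ldots,R_n$ generate $R_1\ovt\cdots\ovt R_n$.
This algebra commutes with the type I factor $F:=F_1\vee\cdots\vee F_n$, and (F4) gives
\[
\B(\tilde{H})\simeq F\ovt R_1\ovt\cdots\ovt R_n.
\]
Therefore each $R_j$ is a type I factor, and so is
\[
F_j\ovt R_j\simeq T_j=(M_{\sigma(j)}\vee N_j^{\op})\ovt\B(L_j^c).
\]

We conclude that the algebras $M_{\sigma(j)}\vee N_j^{\op}$ are commuting type I factors on $H$ which generate $\B(H)$.
This means that $H=\mathcal{E}_1\otimes\cdots\otimes\mathcal{E}_n$ with $M_{\sigma(j)}\vee N_j^{\op}=\B(\mathcal{E}_j)$.
An element of $\B(\mathcal{E}_j)$ which commutes with $M_{\sigma(j)}$ commutes with $M$ and with every $N_k^{\op}$ for $k\neq j$.
So it belongs to $N_j^{\op}$.
\end{proof}

\subsection{\bf Intertwiners in continuous cores}

Keep $\sigma$ and $\mathcal{E}_j$ from Theorem \ref{B}.
Assume now that $M_i$ and $N_j$ carry almost periodic states $h_i$ and $\phi_j$.
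The product states $h$ and $\phi$ on $M$ are then almost periodic.
We use the notation $C$ and $U_t$ of Subsection \ref{cores}.
Fix $j$ and write $H=\mathcal{E}_j\otimes\mathcal{E}_j^c$.

\begin{Lem}\label{eigen}
There is a rank one projection $r\in\B(\mathcal{E}_j^c)$ such that $1\otimes r$ commutes with all $U_t$.
\end{Lem}
\begin{proof}
We first show that $(U_t)$ has an eigenvector.
For $x\in M$ and $\zeta\in H$, the function $t\mapsto\sigma_t^h(x)\zeta$ is almost periodic, that is, a uniform limit of $H$-valued trigonometric polynomials.
Indeed, for $\zeta=y^{\op}\xi_h$ it equals $y^{\op}\Delta_h^{it}x\xi_h$, and such vectors $\zeta$ are dense.
The same holds for $t\mapsto\sigma_t^\phi(y)^{\op}\zeta$.
Fix a unit vector $\zeta$.
By (\ref{U}),
\[
\langle xy^{\op}U_t\zeta,U_t\zeta\rangle=\langle\sigma_{-t}^\phi(y)^{\op}\zeta,\sigma_{-t}^h(x^*)\zeta\rangle.
\]
Hence $t\mapsto\langle TU_t\zeta,U_t\zeta\rangle$ is almost periodic for every $T\in C^*(M,M^{\op})$.

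By Corollary \ref{compacts}, this $C^*$-algebra contains $\K(H_1)\otm\cdots\otm\K(H_n)=\K(H)$.
Taking for $T$ the projection onto $\mathbb{C}\zeta$, we see that $t\mapsto|\langle U_t\zeta,\zeta\rangle|^2$ is almost periodic.
Being non-negative and non-zero, it has positive mean.
By Wiener's theorem, this mean is the sum of the squared masses of the atoms of the spectral measure of $\zeta$.
So $(U_t)$ has a unit eigenvector $\zeta_0$.

Since $h$ and $\phi$ are product states, (\ref{U}) shows that $\mathrm{Ad}\,U_t$ preserves each $\B(\mathcal{E}_k)=M_{\sigma(k)}\vee N_k^{\op}$.
Hence it preserves $\B(\mathcal{E}_j^c)$.
On this algebra $\zeta_0$ defines an invariant normal state, whose density operator is therefore fixed by $\mathrm{Ad}\,U_t$.
So some non-zero finite rank projection $r_0\in\B(\mathcal{E}_j^c)$ is fixed.
A continuous one-parameter group of automorphisms of the matrix algebra $r_0\B(\mathcal{E}_j^c)r_0$ has the form $\mathrm{Ad}\,e^{ita}$ with $a=a^*$, so it fixes a rank one projection $r$.
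\end{proof}

\begin{Pro}\label{core}
Let $p\in\{\lambda_t^\phi\mid t\in\R\}''$ be a non-zero projection of finite trace.
Then $pC_{\phi_j}(N_j)p\preceq_CC_{h_k}(M_k)$ if and only if $k=\sigma(j)$.
\end{Pro}
\begin{proof}
Put $B:=C_{h_k}(M_k)$ and $D:=C_{\phi_j}(N_j)$.
On $L^2(C)=H\otimes L^2(\R)$, the left action of $B$ and the right action of $D$ are
\[
B=\pi_h(M_k)\vee\{1\otimes\lambda_t\}'',\qquad D^{\op}=(N_j^{\op}\otimes1)\vee\{U_t\otimes\rho_t\}''.
\]
Note that $B\subset M_k\ovt\B(L^2(\R))$.

Suppose that $k=\sigma(j)$.
With $r$ as in Lemma \ref{eigen}, the projection $e:=1\otimes r\otimes1$ commutes with $B$ and with $D^{\op}$.
Its range is $\mathcal{E}_j\otimes L^2(\R)$.
On $\mathcal{E}_j$, the commutant of $M_k$ is $N_j^{\op}$, and the restriction of $U_t$ implements $\sigma_t^{h_k}$.
By (F5), the commutant of $Be$ on the range of $e$ is $D^{\op}e$.

On this range, the group $U_t\otimes\rho_t$ is equivalent to a multiple of $\rho_t$, so $p^{\op}e\neq0$.
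Choose a projection $q\in B$ of finite trace with $qp^{\op}e\neq0$, and let $\mathcal{L}$ be the range of $qp^{\op}e$.
This is a $qBq$-$pDp$-subbimodule of $qL^2(C)p$.
The commutant of $qBq$ on $\mathcal{L}$ is the restriction of $(pDp)^{\op}$, which is finite.
By (F6), $pDp\preceq_CB$.

Suppose now that $k\neq\sigma(j)$ and $pDp\preceq_CB$.
Take $q$ and $\mathcal{L}$ as in (F6).
Let $f$ be the projection onto $\mathcal{L}$, and let $\tau$ be a normal tracial state on the commutant of $qBq$ on $\mathcal{L}$.
Since $k\neq\sigma(j)$, the algebra $\B(\mathcal{E}_j)$ commutes with $B$.
So $\psi(T):=\tau(fTf)$ defines a normal state on $\B(\mathcal{E}_j)$.

The centralizer $Q:=(N_j)_{\phi_j}$ commutes with $p$, and $Qp\subset pDp$.
Hence $Q^{\op}\subset\B(\mathcal{E}_j)$ commutes with $f$, and
\[
\psi(y^{\op}T)=\psi(Ty^{\op})\qquad(y\in Q,\ T\in\B(\mathcal{E}_j)).
\]
Thus the density operator of $\psi$ commutes with $Q^{\op}$.
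Its eigenspace for a positive eigenvalue is a finite dimensional normal representation of $Q^{\op}$.
So $Q$ has a finite dimensional direct summand, which contradicts Lemma \ref{centralizer}.
\end{proof}

\subsection{\bf Proof of Theorem \ref{A}}

\begin{proof}[\bf Proof of Theorem \ref{A}]
By Subsection \ref{class}, each $M_i=L^\infty(\mathbb{G}_i)$ is non-amenable and belongs to $\Cao$.
The inequality $n\leq m$ is Corollary \ref{bound}.

Under the additional assumptions, Theorem \ref{B} applies and all the states $h_i$ and $\phi_j$ are almost periodic.
Proposition \ref{core} shows that the permutation $\sigma$ of Theorem \ref{B} has the required property for every $p$, and that no other permutation has it.

Finally, the left $M_{\sigma(j)}$-modules $\mathcal{E}_j\otimes\ell^2$ and $L^2(M_{\sigma(j)})\otimes\ell^2$ are unitarily equivalent.
Comparing their commutants, we get
\[
N_j\ovt\B(\ell^2)\simeq M_{\sigma(j)}\ovt\B(\ell^2).
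\]
If $N_j$ is of type $\rm III_1$, then both factors are of type III and absorb $\B(\ell^2)$, so they are isomorphic.
If $N_j$ is of type $\rm II_1$, then $M_{\sigma(j)}$ is semifinite and hence of type $\rm II_1$ by assumption.
In that case $N_j$ is an amplification of $M_{\sigma(j)}$.
\end{proof}

\begin{Rem}\upshape
The proof uses neither the Sd-invariant nor the condition $(N_j)_{\phi_j}'\cap N_j=\mathbb{C}$.
The statement on cores holds for all non-amenable factors $M_i\in\Cao$ and $N_j$ as in Theorem \ref{B}, with any choice of almost periodic states on them.
\end{Rem}

\end{document}
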